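\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}}
\def\Kc{\mathcal{K}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\Wc{\mathcal{W}}
\def\af{\mathfrak{a}}
\def\qf{\mathfrak{q}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\ob{\mathrm{o}}
\def\un{\mathrm{u}}
\def\eps{\varepsilon}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\re}{Re}
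\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}

\title{Mean-Field Belavkin Equation with Coulomb Interaction and Unbounded Measurements: Sharp Rate and Uniformity in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare the conditional state of $n$ among $N$ interacting, continuously observed quantum particles in $\R^d$ with a product of mean-field Belavkin filters. We prove a trace norm bound of order $\sqrt{n/N}$ and show that the power of $N$ cannot be improved in general. The result covers the Coulomb potential, unbounded coupling operators, mixed states and inefficient detection. When the filters are driven by the measurement records and the potential $V$ is bounded, the constant on $[0,T]$ is $6\exp(3T|V|_{L^\infty})$, whatever the Hamiltonian and the measurement. For Coulomb particles in $\R^3$ whose positions are measured, this comparison is uniform in time, with no smallness or sign condition. The proof applies Pickl's counting method in a one-particle space that contains the measurement record.
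\end{abstract}

\section{Introduction}

This paper is concerned with the accuracy and the range of validity of the mean-field approximation for continuously observed quantum particles. The $N$ particles move in $\R^d$ according to the Hamiltonian
\begin{equation*}
H_N=\sum_{j=1}^N H_j+W_N,\qquad W_N=\frac1N\sum_{1\le i<j\le N}V(x_i-x_j),
\end{equation*}
where a subscript $j$ means that a one-particle operator acts on the variable $x_j$. Each particle is coupled to its own detector through an operator $L$. Given the records of all the detectors, the wave function obeys Belavkin's equation \cite{Bel}
\begin{equation}\label{eq:Nbody}
\begin{aligned}
\dd\Psi_t={}&-\ii H_N\Psi_t\,\dd t-\frac12\sum_{j=1}^N\big(L_j^*L_j-2\langle L_j\rangle_{\Psi_t}L_j+\langle L_j\rangle_{\Psi_t}^2\big)\Psi_t\,\dd t\\
&+\sum_{j=1}^N\big(L_j-\langle L_j\rangle_{\Psi_t}\big)\Psi_t\,\dd B_{j,t}.
\end{aligned}
\end{equation}
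Here $\langle L\rangle_\psi=\re(\psi,L\psi)$, and the innovations $B_j$ are independent Brownian motions. For factorized data and large $N$, one expects each particle to follow the mean-field equation
\begin{equation}\label{eq:MF}
\begin{aligned}
\dd\phi_t={}&-\ii\big(H+V\star\E|\phi_t|^2\big)\phi_t\,\dd t-\frac12\big(L^*L-2\langle L\rangle_{\phi_t}L+\langle L\rangle_{\phi_t}^2\big)\phi_t\,\dd t\\
&+\big(L-\langle L\rangle_{\phi_t}\big)\phi_t\,\dd B_t.
\end{aligned}
\end{equation}

For closed systems ($L=0$) this is the derivation of the Hartree equation \cite{Hepp,Spohn}, and rates are known for the Coulomb potential \cite{RS,Pickl,KP}. The constants generally grow with time. They remain bounded if the Hartree solution disperses fast enough, as noticed by Knowles and Pickl \cite{KP}; Dietze and Lee \cite{DL} obtained such a uniform result for weak interactions.

For observed systems, \eqref{eq:MF} was derived by Kolokoltsov \cite{Kol21,Kol22}, who adapted the counting method of Pickl \cite{Pickl,KP}. De Bouard, Guo and H\'erouard \cite[Theorem 2.3]{BGH} proved the convergence of the marginals in $L^2(\R^3)$. They assume that $H=-\Delta$, that $V$ is bounded and vanishes at infinity, that $L$ and $L^*L$ are bounded on $L^2$ and on $H^1$, and that the initial state is pure and in $H^1$. Their proof gives a trace norm rate that depends on the decay of $V$ and is no better than $N^{-1/4}$. Multiplicative interactions are also treated in the survey \cite{Kol26}, for bounded $L$.

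Sharper results have recently been obtained in finite dimension. Kar \cite{Kar} reached the order $N^{-1/2}$ for pure states, on the way to a study of the fluctuations. Guo \cite{Guo} treated mixed states and inefficient detection. For product data his rate is $N^{-1/4}$ in general, and $N^{-1/2}$ if the one-particle initial state is invertible, with a constant depending on its smallest eigenvalue. The dynamics averaged over the records is studied by relative entropy in \cite{GLW,AC}.

These derivations of \eqref{eq:MF} leave out two basic examples: the measurement of position, $L=x$, and the Coulomb interaction. Although the Cauchy problem for unbounded $L$ has been studied \cite{MR,Her}, we know of no mean-field limit for the conditional state in either case, nor of an estimate that is uniform in time.

Our purpose is to obtain such results. We prove the rate $N^{-1/2}$ for arbitrary bounded $V$ and $L$, with no regularity or decay assumption, and also for singular potentials and unbounded coupling operators (Theorems \ref{thm:main} and \ref{thm:innov}). The state may be mixed, of any rank, and the detection may be inefficient. For Coulomb particles under position measurement we obtain a constant that depends neither on time nor on the initial state (Theorem \ref{thm:unif}).

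The proofs in \cite{Kol21,Kol22,BGH} apply It\^o's formula to Pickl's indicator for the normalized states, which produces terms of size $\|L\|^2$. We use instead the linear filtering equation, and regard its solution as a \emph{deterministic} vector in the $N$-th tensor power of $L^2(\text{records})\otimes L^2(\R^d)$. In that space the measurement acts by one-particle isometries, so it drops out of the counting estimate just as the kinetic energy does. The isometric interpretation of the linear equation is classical \cite{HP,Bel,BG}. Three further ingredients already appear in the finite-dimensional work of Guo \cite{Guo}: purification, the comparison of the joint record and state with a product of filters (by relative entropy), and a return to the innovations through a one-particle stability estimate.

\section{Preliminaries and main results}

Scalar products $(\cdot,\cdot)$ are complex and antilinear in the first variable, and $|\cdot|$ is the associated norm. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms. To include mixed states, we fix a separable Hilbert space $\af$, on which all our operators act trivially, and set $\Hc=L^2(\R^d)\otimes\af$. If $\af=\ell^2$, every density operator on $L^2(\R^d)$ is of the form $\gamma_0=\trace_\af|\phi_0\rangle\langle\phi_0|$ with $\phi_0\in\Hc$. Pure states correspond to $\af=\C$.

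Let $V$ be real and even, and let $L^1,\dots,L^m$ be the coupling operators. We always work under one of the following assumptions, each of which comes with a reference operator $\Lambda\ge1$.
\begin{itemize}
\item[(A)] $H$ is any self-adjoint operator, $V\in L^\infty$ and the $L^k$ are bounded. We set $\Lambda=1$.
\item[(B)] $H=-\Delta$, multiplication by $V$ is bounded from $H^1$ to $L^2$, and one of the following holds.
\begin{itemize}
\item[(B1)] The $L^k$ and $(L^k)^*L^k$ are bounded on $L^2$ and on $H^1$. We set $\Lambda^2=1-\Delta$.
\item[(B2)] The $L^k$ are multiplications by Lipschitz functions, possibly unbounded. We set $\Lambda^2=1-\Delta+|x|^2$.
\item[(B3)] The $L^k$ are complex linear combinations of $1$ and of the components of $x$ and $\nabla$, and $V\in W^{1,\infty}$. We set $\Lambda^2=1-\Delta+|x|^2$.
\end{itemize}
\end{itemize}
By Hardy's inequality, (B1) and (B2) allow $V=\pm\kappa/|x|$ in dimension three. Let $\Sigma=\Dom\Lambda\subset\Hc$. In all cases $S(t)=e^{-\ii tH}$ is a strongly continuous group on $\Sigma$, and for $u,w\in\Sigma$ and $y\in\R^d$,
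\begin{equation}\label{eq:basic}
|L^ku|\le C_L|\Lambda u|,\qquad |(u,L^kw)|\le C_L|\Lambda u||w|,\qquad |V(\cdot-y)u|\le C_V|\Lambda u|.
\end{equation}
For $J\subset[N]:=\{1,\dots,N\}$, let $\Sigma_J=\bigcap_{j\in J}\Dom\Lambda_j\subset\Hc^{\otimes J}$, with squared norm $\sum_{j\in J}|\Lambda_ju|^2$. The operator $(L^k_j)^*L^k_j$ maps $\Sigma_J$ to its dual $\Sigma_J'$.

Let $Y=(Y^1,\dots,Y^m)$ be a process with independent components, realized on its canonical space $(\Omega_1,\Q_1)$. Each component is either a standard Brownian motion or a compensated Poisson process of rate one. We split $Y=(Y^\ob,Y^\un)$, where the \emph{record} $Y^\ob$ consists of the first $m_0\le m$ components and $Y^\un$ is not observed. On $(\Omega,\Q)=(\Omega_1,\Q_1)^{\otimes N}$, particle $j$ has its own copy $Y_j$. We denote by $(\Fc_t)$ the augmented filtration of all the $Y_j$, by $(\Gc_t)$ that of the $Y_j^\ob$, and by $\E^\un$ the integration over the unobserved components. The linear filtering equations are
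\begin{align}
\dd\chi_t&=-\ii H_N\chi_t\,\dd t-\frac12\sum_{j,k}(L_j^k)^*L_j^k\chi_t\,\dd t+\sum_{j,k}L^k_j\chi_{t-}\,\dd Y^k_{j,t},&\chi_0&=\Psi_0,\label{eq:linN}\\
\dd\varphi_t&=-\ii(H+v_t)\varphi_t\,\dd t-\frac12\sum_k(L^k)^*L^k\varphi_t\,\dd t+\sum_kL^k\varphi_{t-}\,\dd Y^k_t,&\varphi_0&=\phi_0,\label{eq:linMF}
\end{align}
where
\begin{equation*}
v_t=V\star\xi_t,\qquad \xi_t(x)=\E_\Q|\varphi_t(x)|_\af^2 .
\end{equation*}
A solution on $[0,T]$ is an adapted process that is c\`adl\`ag in $\Hc^{\otimes N}$ (respectively $\Hc$), is essentially bounded in time with values in $L^2(\Omega;\Sigma_{[N]})$ (respectively $L^2(\Omega_1;\Sigma)$), and satisfies the equation in the mild form \eqref{eq:mild} below.

\begin{theorem}\label{thm:wp}
Assume {\rm(A)} or {\rm(B)}, and let $\Psi_0\in\Sigma_{[N]}$ and $\phi_0\in\Sigma$ be unit vectors. For every $T>0$, equations \eqref{eq:linN} and \eqref{eq:linMF} have unique solutions on $[0,T]$, and $|\chi_t|^2$ and $|\varphi_t|^2$ are martingales. If $\Psi_0=\phi_0^{\otimes N}$, then
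\begin{equation}\label{eq:energy}
\E_\Q|\Lambda_j\chi_t|^2\le Ce^{Ct}|\Lambda\phi_0|^2,\qquad \E_\Q|\Lambda\varphi_t|^2\le Ce^{Ct}|\Lambda\phi_0|^2,
\end{equation}
with $C$ independent of $N$, $j$, $t$ and $\phi_0$.
\end{theorem}

The physical objects are defined in the usual way \cite{BG}. Put $z^N_t=\E^\un|\chi_t|^2$ and $z_t=\E^\un|\varphi_t|^2$. The law of the $N$ records on $[0,T]$ is $\P=z^N_T\,\Q$, and $\E$ denotes the expectation under $\P$. The law of the mean-field record is $\P^{MF}=z_T\,\Q_1$. The conditional states are
\begin{equation*}
\rho^N_t=\frac1{z^N_t}\trace_{\af^{\otimes N}}\E^\un|\chi_t\rangle\langle\chi_t|,\qquad
\gamma_t=\frac1{z_t}\trace_\af\E^\un|\varphi_t\rangle\langle\varphi_t|,
\end{equation*}
with $\gamma_t=\gamma_0$ if $z_t=0$. Thus $\gamma_t=\gamma_t(Y^\ob)$ is a function of one record, and $\xi_t$ is the spatial density of its mean under $\P^{MF}$.

A diffusive detector of efficiency $\eta$ corresponds to two Brownian channels, $\sqrt\eta L$ observed and $\sqrt{1-\eta}L$ unobserved. A counting detector with an arbitrary bounded jump operator $M$ corresponds in case (A) to a Poisson channel $L=M-1$, with $H$ replaced by $H+\frac\ii2(M-M^*)$.

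For $J\subset[N]$, let $\rho^{N,J}_t$ be the partial trace of $\rho^N_t$ over the particles outside $J$. We first compare it with the mean-field filters fed with the actual records, and set
\begin{equation*}
\Rc^{N,J}_t=\Big\|\rho^{N,J}_t-\bigotimes_{j\in J}\gamma_t(Y_j^\ob)\Big\|_1 .
\end{equation*}
Our bounds are expressed in terms of
\begin{equation}\label{eq:eps}
K_t=|V^2\star\xi_t|_{L^\infty}^{1/2},\qquad \eps_N(t)=\Big(\alpha_0+\frac1{\sqrt N}\Big)\exp\Big(3\int_0^tK_s\,\dd s\Big),
\end{equation}
where $\alpha_0=\max_j\big|(1-|\phi_0\rangle\langle\phi_0|)_j\Psi_0\big|$ vanishes for $\Psi_0=\phi_0^{\otimes N}$. By \eqref{eq:basic} and \eqref{eq:energy}, $K$ is locally bounded. It does not depend on $N$, and $K_t\le|V|_{L^\infty}$.

\begin{theorem}\label{thm:main}
Under the assumptions of Theorem \ref{thm:wp}, for all $N\ge2$, $J\subset[N]$ and $T>0$,
\begin{equation}\label{eq:main}
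\E\sup_{t\le T}\Rc^{N,J}_t\le6\sqrt{|J|}\,\eps_N(T).
\end{equation}
Moreover, $\E[(\Rc^{N,J}_\tau)^2]\le8|J|\eps_N(T)^2$ for every $(\Gc_t)$-stopping time $\tau\le T$, and for every measurable set $E$ of records on $[0,T]$,
\begin{equation}\label{eq:TV}
\big|\P\big((Y_j^\ob)_{j\in J}\in E\big)-(\P^{MF})^{\otimes J}(E)\big|\le\sqrt{|J|}\,\eps_N(T).
\end{equation}
\end{theorem}

Measuring the positions heats the particles and makes the mean density spread. This removes the dependence on $T$, even for a strong attractive interaction and a weak measurement.

\begin{theorem}\label{thm:unif}
Let $d=3$, $H=-\Delta$, and $|V(x)|\le\kappa/|x|$ for some $\kappa>0$. Let $\lambda>0$ and $\eta\in[0,1]$. Take six Brownian channels: the components of $\sqrt{\eta\lambda}\,x$, observed, and those of $\sqrt{(1-\eta)\lambda}\,x$, unobserved. There is a constant $C$, depending only on $V$ and $\lambda$, such that for every unit vector $\phi_0\in\Sigma$, $\Psi_0=\phi_0^{\otimes N}$, $N\ge2$, $J\subset[N]$ and every $T>0$,
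\begin{equation*}
\E\sup_{t\le T}\Rc_t^{N,J}\le C\sqrt{\frac{|J|}N}.
\end{equation*}
The left-hand side of \eqref{eq:TV} obeys the same bound.
\end{theorem}

In \cite{Kol22,BGH,Guo,Kar} the limiting filters are driven by the innovations rather than by the records. We now turn to this coupling, assuming that all channels are Brownian. Set $a_t(Y^\ob)=(\re\trace L^k\gamma_t)_{k\le m_0}$ and $a^N_{j,t}=(\re\trace L_j^k\rho^N_t)_{k\le m_0}$, with the value $0$ where these are not defined. We show in Section \ref{sec:innov} that the innovations $B_j=Y_j^\ob-2\int_0^\cdot a^N_{j,s}\dd s$ are independent Brownian motions under $\P$, and that
\begin{equation}\label{eq:hatY}
\dd\widehat Y_{j,t}=2a_t(\widehat Y_j)\,\dd t+\dd B_{j,t},\qquad \widehat Y_{j,0}=0,
\end{equation}
has a unique solution with law $\P^{MF}$, which is adapted to $B_j$. Then $\gamma_t(\widehat Y_j)$ is the mean-field filter with innovation $B_j$, and these filters are independent and identically distributed. We set
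\begin{equation*}
\widehat\Rc^{N,J}_t=\Big\|\rho^{N,J}_t-\bigotimes_{j\in J}\gamma_t(\widehat Y_j)\Big\|_1 .
\end{equation*}

\begin{theorem}\label{thm:innov}
Let the assumptions of Theorem \ref{thm:wp} hold, with Brownian channels.
\begin{itemize}
\item[(i)] If $g^2:=\sum_{k\le m_0}\|L^k\|^2<\infty$, then
$\E\sup_{t\le T}\widehat\Rc^{N,J}_t\le16\,e^{7g^2T}\sqrt{|J|}\,\eps_N(T)$.
\item[(ii)] For possibly unbounded $L^k$ and $\Psi_0=\phi_0^{\otimes N}$, there is $C$ independent of $N$ such that, for all $\theta\ge2$,
\begin{equation*}
\P\Big(\sup_{t\le T}\widehat\Rc^{N,J}_t>\frac\theta{\sqrt N}\Big)\le\frac C{\log\theta}.
\end{equation*}
In particular $\E\sup_{t\le T}\widehat\Rc^{N,J}_t\to0$ as $N\to\infty$, for fixed $J$ and $T$.
\end{itemize}
\end{theorem}

To compare with \cite{BGH}, take case (A) with $\af=\C$, $m=m_0=1$ and $\Psi_0=\phi_0^{\otimes N}$. By It\^o's formula, $\chi_t/|\chi_t|$ solves \eqref{eq:Nbody}, and $\phi^{MF,j}_t=(\varphi_t/|\varphi_t|)(\widehat Y_j)$ solves \eqref{eq:MF} with noise $B_j$. Both equations have unique strong solutions \cite[Theorem 2.1 and Remark 2.4]{BGH}, so their joint law does not depend on the stochastic basis. Hence
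\begin{equation*}
\E\sup_{t\le T}\Big\|\rho^{N,J}_t-\bigotimes_{j\in J}|\phi^{MF,j}_t\rangle\langle\phi^{MF,j}_t|\Big\|_1\le16\,e^{(3|V|_{L^\infty}+7\|L\|^2)T}\sqrt{\frac{|J|}N}
\end{equation*}
for every $d$, every self-adjoint $H$, all bounded $V$ and $L$, and every unit vector $\phi_0\in L^2(\R^d)$. The power of $N$ is the best possible.

\begin{proposition}\label{prop:sharp}
There are $H$, $V$, $L$ satisfying {\rm(A)} and a pure product initial state such that $\Rc^{N,\{1\}}=\widehat\Rc^{N,\{1\}}$ and, for every $t>0$,
\begin{equation*}
\liminf_{N\to\infty}\sqrt N\,\E\Rc^{N,\{1\}}_t>0 .
\end{equation*}
\end{proposition}

\begin{remark}\rm
In case (A), the proofs use the interaction only through \eqref{eq:vLip} and \eqref{eq:VP}. They are therefore unchanged if $L^2(\R^d)$ is replaced by any separable Hilbert space and $V(x_1-x_2)$ by a bounded self-adjoint two-body operator $V$ that commutes with the exchange of the particles. One then takes $K_t=\|V\|$ and $v_t=\trace_2(V(1\otimes\bar\gamma_t))$, where $\bar\gamma_t$ is the mean state. For product data this replaces the rate $N^{-1/4}$ of \cite{Guo} by $N^{-1/2}$ for every rank, with a constant independent of the dimension. We do not treat the data that are only chaotic in the sense of marginals, which \cite{Guo} also covers in finite dimension.
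\end{remark}

\begin{remark}\rm
Our initial data are deterministic. If a random $\phi_0$ is shared by all the particles, as allowed in \cite{BGH}, the expectation in \eqref{eq:MF} has to be understood conditionally on $\phi_0$; this is needed already for $L=0$. Our bounds then apply after conditioning.
\end{remark}

The rest of the paper is organized as follows. Section \ref{sec:mfeq} sets up a calculus for the linear equations and proves Theorem \ref{thm:wp}. Section \ref{sec:disp} shows that $K$ is integrable on $\R_+$ under position measurement. Section \ref{sec:mflim} contains the counting estimate and the proofs of the other results. An energy estimate and a stability estimate are proved in the appendices.

\section{Mean-field equation}\label{sec:mfeq}

We write $|u|_\Q=(\E_\Q|u|^2)^{1/2}$, and $(\cdot,\cdot)_\Q$ for the associated scalar product.

\subsection{Some rules of calculus}

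We rely on the It\^o formula of Gy\"ongy and Krylov \cite{GK}, in the following form. Let $M$ be a c\`adl\`ag locally square integrable martingale in $\Hc^{\otimes J}$ with $M_0=0$, and let $u_0$ be $\Fc_0$-measurable with values in $\Hc^{\otimes J}$. Let $u$ and $F$ be progressive, with paths in $L^2(0,T;\Sigma_J)$ and $L^2(0,T;\Sigma_J')$. Suppose that $u_t=u_0+\int_0^tF_s\dd s+M_t$ for almost every $(t,\omega)$. Then the right-hand side is almost surely c\`adl\`ag in $\Hc^{\otimes J}$, and this version of $u$ satisfies
\begin{equation}\label{eq:GK}
|u_t|^2=|u_0|^2+2\re\int_0^t(u_s,F_s)\,\dd s+2\re\int_0^t(u_{s-},\dd M_s)+[M]_t .
\end{equation}
By polarization we also have a formula for the scalar product of two such processes.

We shall often integrate over a part of the noise.

\begin{lemma}\label{lem:average}
Consider a product of two filtered probability spaces, and let $\E'$ be the integration over the first one. Let $X$ be a Brownian motion or a compensated Poisson process on one of the factors. Let $h$ be a predictable scalar process on the product with $\E(\int_0^T|h|^2\dd s)^{1/2}<\infty$ or, in the Poisson case, with $\E\int_0^T|h|\dd s<\infty$. Then $\E'\int_0^th\,\dd X$ equals $0$ if $X$ lives on the first factor, and $\int_0^t\E'h\,\dd X$ if it lives on the second.
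\end{lemma}

\begin{proof}
This is clear for bounded elementary processes, which are dense for each of the two norms. Each norm controls the $L^1$ norm of the stochastic integral and, by Minkowski's inequality, is not increased by $\E'$.
\end{proof}

Let $S_J(t)=S(t)^{\otimes J}$. We denote by $\Sc_J$ the space of processes $u\in L^\infty(0,T;L^2(\Omega;\Sigma_J))$, adapted to $(Y_j)_{j\in J}$ and c\`adl\`ag in $\Hc^{\otimes J}$, such that in $\Sigma_J'$
\begin{equation}\label{eq:mild}
\begin{aligned}
S_J(-t)u_t={}&u_0+\int_0^tS_J(-s)\Big(f_s-\frac12\sum_{j\in J,k}(L_j^k)^*L_j^ku_s\Big)\dd s\\
&+\sum_{j\in J,k}\int_0^tS_J(-s)L_j^ku_{s-}\,\dd Y^k_{j,s}
\end{aligned}
\end{equation}
for some progressive $f\in L^\infty(0,T;L^2(\Omega;\Hc^{\otimes J}))$. We then write $\partial u=f$. With this notation, \eqref{eq:linN} and \eqref{eq:linMF} mean
\begin{equation*}
\partial\chi=-\ii W_N\chi,\qquad\partial\varphi=-\ii v\varphi .
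\end{equation*}
The next two lemmas say that $\partial$ behaves like a time derivative.

\begin{lemma}\label{lem:norm}
If $u\in\Sc_J$, then $\E_\Q\sup_{t\le T}|u_t|^2<\infty$ and $|u_t|^2-2\re\int_0^t(u_s,\partial u_s)\dd s$ is a martingale.
\end{lemma}

\begin{proof}
Formula \eqref{eq:GK}, applied to $S_J(-t)u_t$, gives
\begin{equation}\label{eq:norm}
\begin{aligned}
\dd|u_t|^2={}&2\re(u_t,\partial u_t)\,\dd t+2\sum_{j,k}\re(u_{t-},L_j^ku_{t-})\,\dd Y^k_{j,t}\\
&+\sum_{j,k}|L_j^ku_{t-}|^2\big(\dd[Y_j^k]_t-\dd t\big).
\end{aligned}
\end{equation}
In the last sum, $\dd[Y_j^k]-\dd t$ is $0$ for a Brownian channel and $\dd Y^k_j$ for a Poisson channel. This sum is therefore a martingale of integrable variation. After localization, the expected supremum of each of the other stochastic integrals is at most
\begin{equation*}
C\,\E_\Q\Big[\sup_t|u_{t-}|\Big(\int_0^T|L^k_ju_s|^2\dd s\Big)^{1/2}\Big].
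\end{equation*}
Young's inequality and Fatou's lemma give the bound on the supremum, and the martingale property follows.
\end{proof}

\begin{lemma}\label{lem:rules}
Let $J=\{2,\dots,N\}$ and $u\in\Sc_{\{1\}}$.
\begin{itemize}
\item[(i)] If $\Theta\in\Sc_J$, then $u\otimes\Theta\in\Sc_{[N]}$ and $\partial(u\otimes\Theta)=\partial u\otimes\Theta+u\otimes\partial\Theta$.
\item[(ii)] Let $U\in\Sc_{[N]}$, and let $\langle u,U\rangle_1$ be obtained by taking the scalar product in the first factor $\Hc$ and integrating over $Y_1$. Then $\langle u,U\rangle_1\in\Sc_J$ and $\partial\langle u,U\rangle_1=\langle\partial u,U\rangle_1+\langle u,\partial U\rangle_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The required moment bounds follow from independence in (i) and from the Cauchy--Schwarz inequality in (ii). The paths in (ii) are c\`adl\`ag by Lemma \ref{lem:norm} and dominated convergence. We pass to the interaction picture without changing the notation: processes are multiplied by the appropriate tensor power of $S(-t)$, and $L^k$ stands for $S(-t)L^kS(t)$.

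For (i), test against $\psi_1\otimes\psi$ with $\psi_1\in\Sigma$ and $\psi\in\Sigma_J$. These vectors are total in $\Sigma_{[N]}$. The scalar product rule gives the result, since $[Y_1^k,Y_j^l]=0$ for $j\in J$.

For (ii), fix $\psi\in\Sigma_J$ and let $w=(\psi,U)_J\in\Hc$ be the partial scalar product. In $\Sigma'$,
\begin{align*}
\dd w={}&\Big[(\psi,\partial U)_J-\frac12\sum_k(L^k)^*L^kw-\frac12\sum_{j\in J,k}(L_j^k\psi,L_j^kU)_J\Big]\dd t\\
&+\sum_kL^kw_-\,\dd Y_1^k+\sum_{j\in J,k}(\psi,L_j^kU_-)_J\,\dd Y_j^k .
\end{align*}
The polarized form of \eqref{eq:GK} yields
\begin{align*}
\dd(u,w)={}&\Big[(\partial u\otimes\psi,U)+(u\otimes\psi,\partial U)-\frac12\sum_{j\in J,k}(u\otimes L_j^k\psi,L_j^kU)\Big]\dd t\\
&+\sum_{j\in J,k}(u_-\otimes\psi,L_j^kU_-)\,\dd Y_j^k+\sum_k\big[(L^ku_-,w_-)+(u_-,L^kw_-)\big]\dd Y_1^k\\
&+\sum_k(L^ku_-,L^kw_-)\big(\dd[Y_1^k]-\dd t\big).
\end{align*}
By Lemma \ref{lem:norm}, the integrands satisfy the assumptions of Lemma \ref{lem:average}. Integration over $Y_1$ removes the last two sums. What remains is \eqref{eq:mild} for $\langle u,U\rangle_1$, tested against $\psi$.
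\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}

Consider first a linear equation $\partial u=-\ii wu$ with a given real potential $w$. Lemma \ref{lem:norm} shows that $|u_t|^2$ is a martingale, and hence that solutions are unique. In case (A), for bounded $w$, existence follows by Picard iteration in \eqref{eq:mild}. In case (B) we use the following lemma, proved in Appendix \ref{app:energy}.

\begin{lemma}\label{lem:energy}
Assume {\rm(B)} and let $N\ge1$. Let $W=0$ or, in cases {\rm(B1)} and {\rm(B2)}, $W=W_N$. Let $w_t(x_1,\dots,x_N)$ be real, measurable and bounded, with $|\nabla_jw_t|\le M$ for all $j$. For every $u_s\in L^2(\Omega,\Fc_s;\Sigma_{[N]})$, the equation $\partial u=-\ii(W+w)u$ has a solution for $t\ge s$, and
\begin{equation*}
\sum_j|\Lambda_ju_t|_\Q^2\le C_0e^{C_0(1+M)(t-s)}\sum_j|\Lambda_ju_s|_\Q^2,
\end{equation*}
where $C_0\ge1$ depends only on $C_V$ and the $L^k$.
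\end{lemma}

We take $(W,w)=(W_N,0)$ in cases (B1) and (B2), and $(W,w)=(0,W_N)$ with $M=|\nabla V|_{L^\infty}$ in case (B3). This solves \eqref{eq:linN}. For product data, uniqueness shows that $|\Lambda_j\chi_t|_\Q$ does not depend on $j$, which gives the first bound in \eqref{eq:energy}.

We turn to \eqref{eq:linMF}. Write $v[u]=V\star\E_\Q|u(\cdot)|_\af^2$. If $|u|_\Q=|u'|_\Q=1$, then \eqref{eq:basic} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:vLip}
|v[u]|_{L^\infty}\le C_V|\Lambda u|_\Q,\qquad |v[u]-v[u']|_{L^\infty}\le C_V\big(|\Lambda u|_\Q+|\Lambda u'|_\Q\big)|u-u'|_\Q .
\end{equation}
In case (B) they also give $|\nabla v[u]|_{L^\infty}\le2C_V|\Lambda u|_\Q^2$. Next, suppose that $\partial u=-\ii wu$ and $\partial u'=-\ii w'u'$, with $u_s=u_s'$ of norm one. Lemma \ref{lem:norm}, applied to $u-u'$, gives
\begin{equation}\label{eq:linstab}
|u_t-u_t'|_\Q\le\int_s^t|w_r-w_r'|_{L^\infty}\,\dd r .
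\end{equation}
Uniqueness for \eqref{eq:linMF} follows from \eqref{eq:vLip}, \eqref{eq:linstab} and Gronwall's lemma.

Suppose that the solution has been constructed up to time $s$, with $|\Lambda\varphi_s|_\Q^2\le E$. Consider the continuous maps $u:[s,s+\delta]\to L^2(\Omega_1;\Hc)$ with $|u_t|_\Q=1$ and $|\Lambda u_t|_\Q^2\le2C_0E$, where $C_0=1$ in case (A). They form a complete space for the uniform distance. Send $u$ to the solution of the linear equation with potential $v[u_t]$ and initial value $\varphi_s$. By Lemma \ref{lem:energy}, \eqref{eq:vLip} and \eqref{eq:linstab}, this map preserves the space and is a contraction if $\delta$ is small, depending only on $E$.

It remains to prove the second bound in \eqref{eq:energy} on any interval $[0,T]$ where the solution exists. We borrow it from the particle system by means of Proposition \ref{prop:count} below, whose proof uses only Lemmas \ref{lem:norm} and \ref{lem:rules} on that interval. For $\Psi_0=\phi_0^{\otimes N}$, it gives $|\chi_t-\varphi_t\otimes\Theta_t|_\Q\to0$ as $N\to\infty$, where $\Theta_t=\langle\varphi_t,\chi_t\rangle_1$. In particular $|\Theta_t|_\Q\to1$. Hence, for every $r>0$,
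\begin{equation*}
|\min(\Lambda,r)\varphi_t|_\Q^2=\lim_{N\to\infty}|\min(\Lambda_1,r)\chi_t|_\Q^2\le Ce^{Ct}|\Lambda\phi_0|^2 .
\end{equation*}
Letting $r\to\infty$ gives the bound, and the solution is therefore global.\hfill$\square$

\section{Dispersion of the mean state}\label{sec:disp}

In this section we work under the assumptions of Theorem \ref{thm:unif}, which fall within case (B2). That theorem follows at once from Theorem \ref{thm:main} and the next result.

\begin{proposition}\label{prop:disp}
There is a constant $C$, depending only on $V$ and $\lambda$, such that $\int_0^\infty K_t\,\dd t\le C$.
\end{proposition}

We shall prove a linear integral inequality for $K$, whose coefficient is small when the mean state
\begin{equation*}
\bar\gamma_t=\trace_\af\E_\Q|\varphi_t\rangle\langle\varphi_t|
\end{equation*}
has a small Hilbert--Schmidt norm. We then show that the measurement drives this norm to zero. The equation for $\bar\gamma$ is a frictionless Wigner--Fokker--Planck equation with a Hartree term; see \cite{SCDM,ADM} for the dispersive effects of such equations.

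\subsection{The averaged equation}

For $\zeta,b\in\R^3$, let $\Wc(\zeta,b)u(x)=e^{\ii\zeta\cdot(x+b/2)}u(x+b)$ be the Weyl operator. It is bounded on $\Sigma$ and on $\Sigma'$, and $S(-t)\Wc(\zeta,b)S(t)=\Wc(\zeta,b+2t\zeta)$. For a trace class operator $\sigma$, the function $\widehat\sigma(\zeta,b)=\trace(\Wc(\zeta,b)\sigma)$ is the Fourier transform in $x$ of the kernel $\sigma(x+b/2,x-b/2)$. Thus $\|\sigma\|_2^2=(2\pi)^{-3}\iint|\widehat\sigma|^2$, and $\widehat\sigma(\cdot,0)$ is the Fourier transform of the spatial density $n[\sigma]$.

Apply the polarized form of \eqref{eq:GK} to $S(-t)\varphi_t$ and $\Wc(\zeta,b)S(-t)\varphi_t$, and take the expectation. The terms containing the $L^k$ combine through the identity $x\cdot y-\frac12|x|^2-\frac12|y|^2=-\frac12|x-y|^2$. For $c_t=\widehat{\bar\gamma_t}(\zeta,b-2t\zeta)$ we obtain
\begin{equation}\label{eq:char}
\frac{\dd c_t}{\dd t}=-\frac\lambda2|b-2t\zeta|^2c_t-\ii\,\widehat{[v_t,\bar\gamma_t]}(\zeta,b-2t\zeta).
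\end{equation}
Multiply by $2\overline{c_t}$, take the real part, and integrate in $(t,\zeta,b)$. The last term is integrable because $v_t$ is bounded. It does not contribute, by Plancherel's theorem and $\trace(\bar\gamma_t[v_t,\bar\gamma_t])=0$. Hence $\nu_t=\|\bar\gamma_t\|_2$ satisfies
\begin{equation}\label{eq:purity}
\nu_t^2+\lambda\int_0^t\Ic_r\,\dd r=\nu_0^2\le1,\qquad \Ic_r=\iint|x-y|^2|\bar\gamma_r(x,y)|^2\,\dd x\,\dd y .
\end{equation}

Define a semigroup $\Tc_t$ by
\begin{equation}\label{eq:T}
\widehat{\Tc_t\sigma}(\zeta,b)=\exp\Big(-\frac\lambda2\int_0^t|b+2r\zeta|^2\dd r\Big)\,\widehat\sigma(\zeta,b+2t\zeta).
\end{equation}
We have $\Wc(\zeta',b')^*\Wc(\zeta,b)\Wc(\zeta',b')=e^{\ii(b\cdot\zeta'-\zeta\cdot b')}\Wc(\zeta,b)$. Therefore $\Tc_t\sigma$ is the mean of the conjugates of $\sigma$ by the random unitary operators $\Wc(\sqrt\lambda\beta_t,-2\sqrt\lambda\int_0^t\beta_r\dd r)S(t)$, where $\beta$ is a Brownian motion in $\R^3$. In particular $\Tc_t$ preserves positivity and contracts $\|\cdot\|_1$ and $\|\cdot\|_2$.

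The integral in \eqref{eq:T} equals $t|b+t\zeta|^2+t^3|\zeta|^2/3$. Using $|\widehat\sigma|\le\|\sigma\|_1$ for the first statement and taking $b=0$ for the second, we find
\begin{equation}\label{eq:Tprop}
\|\Tc_t\sigma\|_2\le\lambda^{-3/2}t^{-3}\|\sigma\|_1,\qquad n[\Tc_t\sigma]=G_t\star n[S(t)\sigma S(-t)],
\end{equation}
where $G_t$ is the centred Gaussian density with covariance $\frac43\lambda t^3I$. Finally, integrating \eqref{eq:char} gives
\begin{equation}\label{eq:duhamel}
\bar\gamma_t=\Tc_{t-s}\bar\gamma_s-\ii\int_s^t\Tc_{t-r}[v_r,\bar\gamma_r]\,\dd r .
\end{equation}

\subsection{Proof of Proposition \ref{prop:disp}}

Let $U$ be a real function such that $|x||U(x)|$ is bounded. For a trace class operator $\sigma\ge0$, set
\begin{equation*}
K^U_t=|U^2\star\xi_t|_{L^\infty}^{1/2},\qquad k_U(t,\sigma)=|U^2\star n[\Tc_t\sigma]|_{L^\infty}^{1/2}.
\end{equation*}
These convolutions are lower semicontinuous, so their essential suprema are suprema. Note that $K^V=K$ and $|U\star\xi_t|_{L^\infty}\le K_t^U$. In particular
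\begin{equation}\label{eq:vgv}
\|v_r\bar\gamma_rv_r\|_p\le K_r^2\|\bar\gamma_r\|_p,\qquad p\ge1 .
\end{equation}

\begin{lemma}\label{lem:volterra}
For $s<t$, we have $K^U_t\le k_U(t-s,\bar\gamma_s)+\int_s^tk_U(t-r,v_r\bar\gamma_rv_r)\,\dd r$.
\end{lemma}

\begin{proof}
Let $O$ be the multiplication by $\min(U(y-\cdot)^2,M)$, and put $O_r=\Tc_{t-r}^*O\ge0$ and $F(r)=\trace(O_r\bar\gamma_r)$. By \eqref{eq:duhamel}, $F$ is absolutely continuous and $F'(r)=-\ii\trace(O_r[v_r,\bar\gamma_r])$. The Cauchy--Schwarz inequality gives
\begin{equation*}
|F'(r)|\le2F(r)^{1/2}\big(\trace O_rv_r\bar\gamma_rv_r\big)^{1/2}\le2F(r)^{1/2}k_U(t-r,v_r\bar\gamma_rv_r).
\end{equation*}
Integrate this inequality for $F^{1/2}$, let $M\to\infty$, and take the supremum over $y$.
\end{proof}

To estimate $k_U$ we use the Strichartz inequality of Frank, Lewin, Lieb and Seiringer \cite[Theorem 1]{FLLS}. In dimension three, with both exponents equal to $5/3$, it reads
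\begin{equation}\label{eq:FLLS}
\big|n[S(t)\sigma S(-t)]\big|_{L^{5/3}(\R\times\R^3)}\le C_S\|\sigma\|_{5/4}.
\end{equation}

\begin{lemma}\label{lem:k}
For $h>0$, let $\mu_h(U)=C_S^{1/2}\big(\int_0^h|U^2\star G_t|_{L^{5/2}}^{5/7}\dd t\big)^{7/10}$. Then
\begin{equation*}
\int_0^hk_U(t,\sigma)\,\dd t\le\mu_h(U)\|\sigma\|_{5/4}^{1/2},\qquad
\int_h^\infty k_V(t,\sigma)\,\dd t\le\frac{C\kappa}{\sqrt{\lambda h}}\|\sigma\|_1^{1/2},
\end{equation*}
and $\mu_h(V)\le C\kappa\lambda^{-1/5}h^{1/10}$, with $C$ universal. Moreover, there are $V_n\in C_c^\infty(\R^3;\R)$ such that $\mu_h(V-V_n)\to0$ for every $h$.
\end{lemma}

\begin{proof}
By \eqref{eq:Tprop},
\begin{equation*}
k_U(t,\sigma)^2\le|U^2\star G_t|_{L^{5/2}}\,\big|n[S(t)\sigma S(-t)]\big|_{L^{5/3}}.
\end{equation*}
The first bound follows from H\"older's inequality in time, with exponents $10/7$ and $10/3$, and from \eqref{eq:FLLS}. By scaling, the $L^q$ norm of $|x|^{-2}\star G_t$ equals $C_q(\lambda t^3)^{-1+3/(2q)}$, with $C_q<\infty$ for $3/2<q\le\infty$. For $q=5/2$, the integrand in $\mu_h(V)$ is thus at most a multiple of $t^{-6/7}$, which gives the bound on $\mu_h(V)$. For $q=\infty$ we get $k_V(t,\sigma)^2\le C\kappa^2(\lambda t^3)^{-1}\|\sigma\|_1$, which gives the second bound.

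Let $V_n$ be obtained by restricting $V$ to $\{1/n\le|x|\le n\}$ and mollifying at scale $1/(2n)$. Then $|V_n|\le2\kappa/|x|$ and $V_n\to V$ almost everywhere. Dominated convergence, applied in the convolution, then in $x$ and then in $t$, gives $\mu_h(V-V_n)\to0$.
\end{proof}

We now prove the proposition in three steps. All the parameters chosen below depend only on $V$ and $\lambda$.

\medskip\noindent\emph{Step 1: bounded time intervals.} Integrate Lemma \ref{lem:volterra} over $t\in[s,s+h]$. By Lemma \ref{lem:k}, \eqref{eq:vgv} and $\|\bar\gamma_r\|_{5/4}\le1$,
\begin{equation*}
\int_s^{s+h}K^U_t\,\dd t\le\mu_h(U)\Big(1+\int_s^{s+h}K_r\,\dd r\Big).
\end{equation*}
Fix $h_0$ with $\mu_{h_0}(V)\le1/2$. Since $K$ is locally bounded, the choice $U=V$ gives $\int_s^{s+h_0}K_t\dd t\le1$. Therefore, for all $s\ge0$ and $h>0$,
\begin{equation}\label{eq:local}
\int_s^{s+h}K_t\,\dd t\le1+\frac h{h_0},\qquad\int_s^{s+h}K^U_t\,\dd t\le\mu_h(U)\Big(2+\frac h{h_0}\Big).
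\end{equation}

\medskip\noindent\emph{Step 2: $\nu_t\to0$, uniformly in $\phi_0$.} The commutator $[V_n\star\xi_r,\bar\gamma_r]$ has a kernel bounded by $|\nabla V_n|_{L^\infty}|x-y||\bar\gamma_r(x,y)|$. Hence
\begin{equation*}
\|[v_r,\bar\gamma_r]\|_2\le2K_r^{V-V_n}+|\nabla V_n|_{L^\infty}\Ic_r^{1/2}.
\end{equation*}
By \eqref{eq:duhamel}, \eqref{eq:Tprop} and \eqref{eq:local},
\begin{equation*}
\nu_{s+h}\le\lambda^{-3/2}h^{-3}+2\mu_h(V-V_n)\Big(2+\frac h{h_0}\Big)+|\nabla V_n|_{L^\infty}\Big(h\int_s^{s+h}\Ic_r\,\dd r\Big)^{1/2}.
\end{equation*}
Given $\delta>0$, choose $h$ and then $n$ so that each of the first two terms is at most $\delta$. Then choose an integer $M$ with $|\nabla V_n|_{L^\infty}\sqrt{h/(\lambda M)}\le\delta$. By \eqref{eq:purity}, there is $s\in\{0,h,\dots,(M-1)h\}$ with $\int_s^{s+h}\Ic_r\dd r\le1/(\lambda M)$. Since $\nu$ is nonincreasing, $\nu_t\le3\delta$ for all $t\ge Mh$.

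\medskip\noindent\emph{Step 3: conclusion.} By interpolation, $\|\bar\gamma_r\|_{5/4}\le\|\bar\gamma_r\|_1^{3/5}\|\bar\gamma_r\|_2^{2/5}\le\nu_s^{2/5}$ for $r\ge s$. Integrate Lemma \ref{lem:volterra} with $U=V$ over $t\in[s,T]$, and use \eqref{eq:vgv} and both bounds of Lemma \ref{lem:k}. For every $h>0$,
\begin{equation*}
\int_s^TK_t\,\dd t\le\Big(\mu_h(V)\,\nu_s^{1/5}+\frac{C\kappa}{\sqrt{\lambda h}}\Big)\Big(1+\int_s^TK_r\,\dd r\Big).
\end{equation*}
Choose $h$, and then $s$ by Step 2, so that the first factor is at most $1/2$. Then $\int_s^TK_t\dd t\le1$ for every $T>s$. With \eqref{eq:local}, this gives $\int_0^\infty K_t\dd t\le2+s/h_0$.\hfill$\square$

\section{Mean-field limit}\label{sec:mflim}

We return to the general assumptions (A) or (B). Let $\chi$ and $\varphi$ be solutions of \eqref{eq:linN} and \eqref{eq:linMF} on an interval $[0,T]$.

\subsection{Definitions and the counting estimate}

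Let $\Kc=L^2(\Omega_1,\Q_1;\Hc)$. Then $\varphi_t$ is a unit vector of $\Kc$, and $\chi_t$ is a unit vector of $L^2(\Omega,\Q;\Hc^{\otimes N})=\Kc^{\otimes N}$. Let $P_j=P_{j,t}$ be the projector $|\varphi_t\rangle\langle\varphi_t|$ acting on the $j$-th factor $\Kc$, and let $Q_j=1-P_j$. These projectors involve an integration over $Y_j$; for instance,
\begin{equation*}
P_1\chi_t=\varphi_t(Y_1)\otimes\langle\varphi_t,\chi_t\rangle_1 .
\end{equation*}
The analogue of the square root of Pickl's indicator is
\begin{equation*}
\alpha_t=\max_{j\le N}|Q_j\chi_t|_\Q,
\end{equation*}
which at $t=0$ agrees with the number $\alpha_0$ in \eqref{eq:eps}. Write $V_{ij}=V(x_i-x_j)$ and $v_i=v_t(x_i)$. The operator $V_{ij}$ does not act on the noises. Integrating over $x_j$ and $Y_j$, we therefore obtain, for $i\ne j$,
\begin{equation}\label{eq:VP}
P_jV_{ij}P_j=v_iP_j,\qquad\|V_{ij}P_j\|\le K_t,\qquad\|v_i\|\le K_t .
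\end{equation}

\begin{proposition}\label{prop:count}
For $t\le T$ we have $\alpha_t+N^{-1/2}\le\eps_N(t)$. For every $j$ and every $(\Fc_t)$-stopping time $\tau\le T$, the process $\chi^\perp_{j,t}=Q_{j,t}\chi_t$ satisfies
\begin{equation}\label{eq:stop}
\E_\Q|\chi^\perp_{j,\tau}|^2\le2\eps_N(T)^2 .
\end{equation}
\end{proposition}

\begin{proof}
We treat $j=1$, the other indices being identical. Write
\begin{equation*}
W_N=W'+v_1+D,\qquad D=\frac1N\sum_{j\ge2}V_{1j}-v_1,
\end{equation*}
where $W'$ collects the pairs that do not contain particle $1$. By Lemma \ref{lem:rules}(ii), $\Theta=\langle\varphi,\chi\rangle_1$ satisfies
\begin{equation*}
\partial\Theta=-\ii\langle\varphi,(W_N-v_1)\chi\rangle_1=-\ii W'\Theta-\ii\langle\varphi,D\chi\rangle_1 .
\end{equation*}
By Lemma \ref{lem:rules}(i), $\partial(P_1\chi)=-\ii(v_1+W')P_1\chi-\ii P_1D\chi$. Subtracting this from $\partial\chi=-\ii W_N\chi$, we find that $\chi_1^\perp\in\Sc_{[N]}$ and
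\begin{equation}\label{eq:key}
\partial\chi_1^\perp=-\ii W_N\chi_1^\perp-\ii\big(Q_1DP_1-P_1DQ_1\big)\chi .
\end{equation}
Neither $H$ nor the $L^k$ appear on the right-hand side.

We next estimate $DP_1\chi$, in the spirit of \cite{Pickl,KP}. Let $A_j=(V_{1j}-v_1)P_j$ for $j\ge2$. By \eqref{eq:VP}, $A_j=Q_jV_{1j}P_j$ and $\|A_j\|\le K_t$. Inserting $1=Q_j+P_j$ gives
\begin{equation*}
DP_1\chi=\frac1N\sum_{j\ge2}(V_{1j}-v_1)P_1Q_j\chi+\frac1N\sum_{j\ge2}A_jP_1\chi-\frac1Nv_1P_1\chi=I+II+III .
\end{equation*}
By \eqref{eq:VP}, $|I|_\Q\le2K_t\alpha_t$ and $|III|_\Q\le K_t/N$. For distinct $i,j\ge2$, the projector $Q_j$ commutes with $A_i$ and with $P_1$, and $A_j=Q_jA_j$. Thus
\begin{equation*}
|(A_iP_1\chi,A_jP_1\chi)_\Q|=|(A_iP_1Q_j\chi,A_jP_1Q_i\chi)_\Q|\le K_t^2\alpha_t^2 .
\end{equation*}
Each diagonal term is at most $K_t^2$, so $|II|_\Q^2\le K_t^2(\alpha_t^2+1/N)$. Altogether,
\begin{equation}\label{eq:DP}
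|DP_1\chi_t|_\Q\le3K_t\big(\alpha_t+N^{-1/2}\big).
\end{equation}

Apply Lemma \ref{lem:norm} to \eqref{eq:key} and take the expectation. The term with $W_N$ vanishes because $W_N$ is symmetric. The term with $P_1DQ_1$ vanishes because $P_1\chi_1^\perp=0$. We get $\frac{\dd}{\dd t}|\chi_1^\perp|_\Q^2\le2|\chi_1^\perp|_\Q|DP_1\chi|_\Q$. Taking the maximum over the particles,
\begin{equation*}
\alpha_t\le\alpha_0+3\int_0^tK_s\big(\alpha_s+N^{-1/2}\big)\dd s,
\end{equation*}
and Gronwall's lemma proves the first claim.

For the second claim, $\|DP_1\|\le2K_t$ implies by duality that $|P_1DQ_1\chi|_\Q\le2K_t\alpha_t$. With \eqref{eq:DP}, the last term of \eqref{eq:key} has norm at most $5K_t\eps_N(t)$. By Lemma \ref{lem:norm} and optional stopping,
\begin{equation*}
\E_\Q|\chi^\perp_{1,\tau}|^2\le\alpha_0^2+10\int_0^TK_t\,\eps_N(t)^2\dd t=\alpha_0^2+\frac53\big(\eps_N(T)^2-\eps_N(0)^2\big)\le2\eps_N(T)^2 .\qedhere
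\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use two elementary facts. First, let $\Psi$ be a unit vector in the $N$-th tensor power of a Hilbert space. Let $p_j$ be a rank-one projector on the $j$-th factor, and $q_j=1-p_j$. Then
\begin{equation}\label{eq:fvdg}
\Big\|\trace_{[N]\setminus J}|\Psi\rangle\langle\Psi|-\bigotimes_{j\in J}p_j\Big\|_1\le2\Big(\sum_{j\in J}|q_j\Psi|^2\Big)^{1/2}.
\end{equation}
Indeed, let $p=\prod_{j\in J}p_j$, so that $1-p\le\sum_{j\in J}q_j$. The case $p\Psi=0$ is trivial. Otherwise the projectors on $\Psi$ and on $p\Psi/|p\Psi|$ are at trace distance $2(1-|p\Psi|^2)^{1/2}$, and the partial trace is a contraction.

Second, let $X\ge0$ be adapted and right-continuous, with $\E X_\tau^2\le b^2$ for all stopping times $\tau\le T$. Stopping when $X$ exceeds $r$, and then integrating in $r$, gives
\begin{equation}\label{eq:max}
\P\Big(\sup_{t\le T}X_t>r\Big)\le\frac{b^2}{r^2},\qquad\E\sup_{t\le T}X_t\le2b .
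\end{equation}

Apply \eqref{eq:fvdg} to $\chi_T\in\Kc^{\otimes N}$ and the $P_j$. The two probabilities in \eqref{eq:TV} are the expectations of the projector $\mathbf 1_E$ in the two states on $\Kc^{\otimes J}$ that are compared. They differ by at most half the trace distance, and \eqref{eq:TV} follows from Proposition \ref{prop:count}.

We now freeze the records. Let $\widehat\Hc$ be the space of square integrable $\Hc$-valued functions of $Y^\un$, and define the unit vectors
\begin{equation*}
\Psi_t=\frac{\chi_t}{\sqrt{z^N_t}}\in\widehat\Hc^{\otimes N},\qquad\phi_t(Y^\ob)=\frac{\varphi_t(Y^\ob,\cdot)}{\sqrt{z_t(Y^\ob)}}\in\widehat\Hc,
\end{equation*}
with $\phi_t=\phi_0$ if $z_t=0$. The density process $z^N$ is $\P$-almost surely positive on $[0,T]$. The states $\rho^N_t$ and $\gamma_t$ are obtained from $\Psi_t$ and $\phi_t$ by tracing out $\af$ and the unobserved noises.

Let $p_j$ be the projector on $\phi_t(Y^\ob_j)$ in the $j$-th factor $\widehat\Hc$, let $q_j=1-p_j$, and put
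\begin{equation*}
\delta_{j,t}=\big(\E^\un|\chi_{j,t}^\perp|^2/z^N_t\big)^{1/2}.
\end{equation*}
This process is right-continuous, by Lemma \ref{lem:norm} and dominated convergence. For fixed records, $P_j\chi_t$ is a tensor product whose $j$-th factor is $\varphi_t(Y_j^\ob,\cdot)$. Hence $q_jP_j\chi_t=0$, and
\begin{equation}\label{eq:qdelta}
|q_j\Psi_t|\le\delta_{j,t}.
\end{equation}
We also note that $\delta_{j,t}=1$ whenever $z_t(Y_j^\ob)=0$. For a $(\Gc_t)$-stopping time $\tau\le T$, \eqref{eq:stop} gives
\begin{equation}\label{eq:delta}
\E\,\delta_{j,\tau}^2=\E_\Q\big[z^N_\tau\delta_{j,\tau}^2\big]\le\E_\Q|\chi^\perp_{j,\tau}|^2\le2\eps_N(T)^2 .
\end{equation}
By \eqref{eq:fvdg}, \eqref{eq:qdelta} and the contractivity of the partial trace, $\Rc^{N,J}_t\le X_t:=2(\sum_{j\in J}\delta_{j,t}^2)^{1/2}$. By \eqref{eq:delta}, $\E X_\tau^2\le8|J|\eps_N(T)^2$. Finally \eqref{eq:max} gives \eqref{eq:main}, since $2\sqrt8\le6$. This proves Theorem \ref{thm:main} and, with Proposition \ref{prop:disp}, Theorem \ref{thm:unif}.\hfill$\square$

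\subsection{Proof of Theorem \ref{thm:innov}}\label{sec:innov}

All channels are now Brownian, so that $z$, $z^N$ and $\delta_j$ are continuous. We write $L=(L^k)_{k\le m_0}$ and $|L\psi|^2=\sum_{k\le m_0}|L^k\psi|^2$. Then $a_t=\re(\phi_t,L\phi_t)$ and $a^N_{j,t}=\re(\Psi_t,L_j\Psi_t)$. By \eqref{eq:norm} and Lemma \ref{lem:average},
\begin{equation}\label{eq:dz}
\dd z_t=2z_t\,a_t\cdot\dd Y_t^\ob,\qquad\dd z_t^N=2z_t^N\sum_ja^N_{j,t}\cdot\dd Y_{j,t}^\ob .
\end{equation}
Moreover,
\begin{equation}\label{eq:physenergy}
\E_{\P^{MF}}|\Lambda\phi_t|^2\le|\Lambda\varphi_t|_\Q^2,\qquad\E|\Lambda_j\Psi_t|^2\le|\Lambda_j\chi_t|_\Q^2,
\end{equation}
so $a$ and $a_j^N$ are almost surely square integrable in time under the respective laws. By Girsanov's theorem for an absolutely continuous change of measure, the $B_j$ are independent Brownian motions under $\P$. For the same reason, $Y^\ob$ is a weak solution of \eqref{eq:hatY} under $\P^{MF}$.

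The following stability estimate is proved in Appendix \ref{app:stab}. In its statement, $L^*\phi$ is well defined by the second inequality in \eqref{eq:basic}.

\begin{lemma}\label{lem:stab}
On some stochastic basis, let $B$ be a Brownian motion in $\R^{m_0}$. Let $y$ and $y'$ be adapted processes whose laws are absolutely continuous with respect to Wiener measure, and such that
\begin{equation*}
\dd y=c\,\dd t+\dd B,\qquad\dd y'=c'\,\dd t+\dd B,\qquad c'_t=2a_t(y'),
\end{equation*}
with $c,c'\in L^2(0,T)$ almost surely. Let $\sigma\le T$ be a stopping time such that $z(y)$ and $z(y')$ are positive on $[0,\sigma]$. Put $\phi=\phi_t(y)$, $\phi'=\phi_t(y')$, $h=c-2a_t(y)$ and $e_t=|\phi-\phi'|^2$. Let $g$ be a progressive process with paths in $L^2(0,\sigma)$, such that $g\ge\max(|L\phi|,|L\phi'|,|L^*\phi|)$. Then, on $[0,\sigma]$,
\begin{equation*}
\dd e_t\le\big(13g_t^2e_t+|h_t|^2\big)\dd t+\dd M_t
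\end{equation*}
for a continuous local martingale $M$.
\end{lemma}

Suppose first that $y$ and $y'$ both solve \eqref{eq:hatY} with the same noise, and that both have law $\P^{MF}$. Then $h=0$, and by \eqref{eq:basic} and \eqref{eq:physenergy} we may take $\sigma=T$ and $g=\sqrt m\,C_L(|\Lambda\phi|+|\Lambda\phi'|)$. The process $e_t\exp(-13\int_0^tg_s^2\dd s)$ is a nonnegative local supermartingale starting from $0$. Hence $\phi=\phi'$, the two drifts agree, and $y=y'$.

The Yamada--Watanabe argument \cite[Chapter IV, Theorem 1.1]{IW} deduces strong existence from weak existence and pathwise uniqueness. It does so by comparing two copies of one weak solution, so uniqueness among solutions with law $\P^{MF}$ suffices. Thus $\widehat Y_j$ exists, is unique, and is a fixed nonanticipative function of $B_j$.

Now fix $j$ and apply the lemma under $\P$ with $y=Y_j^\ob$, $y'=\widehat Y_j$ and $B=B_j$. We denote the corresponding $e$ by $e_j$. Here $h=2\re(\Psi,(L_j-a)\Psi)$, where $a=a_t(Y_j^\ob)$. Since $\re(p_j\Psi,(L_j-a)p_j\Psi)=0$,
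\begin{equation*}
\tfrac12h=\re\big(q_j\Psi,(L_j-a)\Psi\big)+\re\big(p_j\Psi,L_jq_j\Psi\big).
\end{equation*}
If $g$ also bounds $|L_j\Psi|$, then \eqref{eq:qdelta} gives $|h|\le6g\delta_j$. Set $\Gamma_t=\int_0^tg_s^2\dd s$. By localization and Fatou's lemma, for every stopping time $\tau\le\sigma$,
\begin{equation}\label{eq:ebound}
\E\big[e_{j,\tau}\exp(-13\Gamma_\tau)\big]\le36\,\E\int_0^\tau g_t^2\exp(-13\Gamma_t)\,\delta_{j,t}^2\,\dd t .
\end{equation}
Applying \eqref{eq:fvdg} to the vector $\bigotimes_j\phi_t(\widehat Y_j)$, we also have
\begin{equation}\label{eq:triangle}
\widehat\Rc^{N,J}_t\le\Rc^{N,J}_t+2\Big(\sum_{j\in J}e_{j,t}\Big)^{1/2}.
\end{equation}

\medskip\noindent\emph{Proof of (i).} We take for $g$ the constant of the statement. By \eqref{eq:dz}, $z$ is a stochastic exponential with bounded coefficient, so it is positive and we can take $\sigma=T$. From \eqref{eq:ebound} and \eqref{eq:delta}, $\E e_{j,\tau}\le6\exp(13g^2T)\eps_N(T)^2$. By \eqref{eq:max}, the expected supremum of the last term in \eqref{eq:triangle} is at most $10\exp(7g^2T)\sqrt{|J|}\,\eps_N(T)$. Adding \eqref{eq:main} proves (i).

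\medskip\noindent\emph{Proof of (ii).} We take
\begin{equation*}
g_t^2=mC_L^2\big(|\Lambda\phi_t(Y_j^\ob)|^2+|\Lambda\phi_t(\widehat Y_j)|^2+|\Lambda_j\Psi_t|^2\big).
\end{equation*}
By \eqref{eq:physenergy} and \eqref{eq:energy}, the last two terms have expectations bounded uniformly in $N$. For the first term, we replace the law of $Y_j^\ob$ by $\P^{MF}$ using \eqref{eq:TV}. Markov's inequality then gives
\begin{equation*}
\P(\Gamma_T>\ell)\le C/\ell+C/\sqrt N,\qquad\ell>0 .
\end{equation*}
Let $2\le\theta\le2\sqrt N$ and $r^2=\theta/(4N)<1$. Let $\sigma$ be the first time at which $\delta_j$ reaches $r$, or $T$ if there is none. As $\delta_{j,0}=0$, we have $\delta_j\le r<1$ on $[0,\sigma]$, and so $z(Y_j^\ob)>0$ there. The right-hand side of \eqref{eq:ebound} is at most $3r^2$. Using \eqref{eq:max} with \eqref{eq:delta} and with \eqref{eq:ebound}, we obtain
\begin{equation*}
\P\Big(\sup_{t\le T}e_{j,t}>\frac{\theta^2}N\Big)\le\frac C{Nr^2}+\P(\Gamma_T>\ell)+\frac{3Nr^2\exp(13\ell)}{\theta^2}.
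\end{equation*}
For $\ell=\frac1{26}\log\theta$ the right-hand side is at most $C/\log\theta$, because $N^{-1/2}\le2/\theta$. If $\theta>2\sqrt N$, the event is empty, since $e_j\le4$. The proof of Theorem \ref{thm:main} also gives $\P(\sup_t\Rc^{N,J}_t>\theta/\sqrt N)\le C/\theta^2$. The claimed bound now follows from \eqref{eq:triangle} and a union bound over $j\in J$. The convergence in mean follows because $\widehat\Rc^{N,J}\le2$.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:sharp}}

Take $\af=\C$, $H=0$, $V=\mathbf 1_{\{|x|\le2\}}$ and one observed Brownian channel. Let $E_0$ and $E_1$ be unit balls whose centres are at distance $10$, and let $u_0$ and $u_1$ be their indicator functions normalized in $L^2$. Put $L=\mathbf 1_{E_1}$ and $\phi_0=(u_0+u_1)/\sqrt2$. For $x,y\in E_0\cup E_1$, $V(x-y)$ is $1$ if the two points are in the same ball and $0$ otherwise. The solutions are
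\begin{equation*}
\varphi_t=\frac{e^{-\ii t/2}}{\sqrt2}\big(u_0+e^{Y_t-t}u_1\big),\qquad\chi_t=e^{\ii Nt/2}e^{-\ii tW_N}\bigotimes_{j=1}^N\varphi_t(Y_j),
\end{equation*}
since $\xi_t=|\phi_0|^2$ and $v_t=1/2$ on both balls. Hence $\P=(\P^{MF})^{\otimes N}$ and $a^N_{j,t}=a_t(Y_j)$, so that $\widehat Y_j=Y_j$.

Fix $t>0$. The variables $\pi_j=|(u_1,\phi_t(Y_j))|^2\in(0,1)$ are independent and identically distributed, with mean $1/2$ and positive variance. A direct computation gives $(u_1,\gamma_t(Y_1)u_0)=\sqrt{\pi_1(1-\pi_1)}$ and $(u_1,\rho_t^{N,\{1\}}u_0)=\sqrt{\pi_1(1-\pi_1)}\,Z_N$, where
\begin{equation*}
Z_N=\prod_{j\ge2}\big(\pi_je^{-\ii t/N}+(1-\pi_j)e^{\ii t/N}\big)=\exp\Big(-\frac{\ii t}N\sum_{j\ge2}(2\pi_j-1)+O(N^{-1})\Big).
\end{equation*}
Thus $\Rc_t^{N,\{1\}}\ge\sqrt{\pi_1(1-\pi_1)}\,|Z_N-1|$, and the two factors are independent. By the central limit theorem, $\sqrt N|Z_N-1|$ converges in law to the modulus of a nondegenerate Gaussian variable. Fatou's lemma concludes the proof.\hfill$\square$

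\appendix

\section{An energy estimate}\label{app:energy}

We prove Lemma \ref{lem:energy} by a Galerkin approximation. The use of a reference operator to control the solution is standard for these equations; see \cite{MR}. The point here is that the constants do not depend on $N$.

Let $A=\sum_j\Lambda_j^2+W+NC_V^2$. The operator $W$ is bounded from $\Sigma_{[N]}$ to $\Hc^{\otimes N}$. By the Kato--Rellich theorem, $A$ is self-adjoint on the domain of $\sum_j\Lambda_j^2$, and the smooth compactly supported functions form a core. This domain is $H^2$ in case (B1), and the domain of the harmonic oscillator otherwise. By \eqref{eq:basic}, $|(u,Wu)|\le\frac12C_V\sum_j|u||\Lambda_ju|$. The quadratic form $\qf$ of $A$ therefore satisfies
\begin{equation}\label{eq:equiv}
\frac12\sum_j|\Lambda_ju|^2\le\qf(u)\le(2+2C_V^2)\sum_j|\Lambda_ju|^2 .
\end{equation}
Let $\Pi_r=\mathbf 1_{[0,r]}(A)$, extended to $\Sigma_{[N]}'$. On the range of $\Pi_r$, the equation
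\begin{equation*}
\dd u^r=\Pi_r\Big(-\ii\Big(\sum_jH_j+W+w\Big)-\frac12\sum_{j,k}(L_j^k)^*L_j^k\Big)u^r\dd t+\sum_{j,k}\Pi_rL_j^ku^r_-\,\dd Y_j^k,
\end{equation*}
with $u^r_s=\Pi_ru_s$, has bounded coefficients and hence a solution. In each of the three cases, $L_j^k$ maps $\Dom A$ into $\Sigma_{[N]}$. Since $\Pi_r$ does not increase $\qf$, It\^o's formula gives, for $u=u^r$,
\begin{equation}\label{eq:dq}
\frac{\dd}{\dd t}\E_\Q\,\qf(u)\le\E_\Q\Big[2\im\Big(Au,\Big(\sum_jH_j+W+w\Big)u\Big)+\sum_{j,k}\Dc_j^k(u)\Big],
\end{equation}
where $\Dc_j^k(u)=\qf(L_j^ku)-\re(L_j^kAu,L_j^ku)$.

We have $\sum_jH_j+W+w=A+U$, where $U$ is a real function. Up to a constant, $U=w$ in case (B1), and $U=w-\sum_j|x_j|^2$ otherwise. Therefore the first term in \eqref{eq:dq} equals $2\im\sum_j(\nabla_ju,u\nabla_jU)$. This is checked on the core and extends to $\Dom A$ by continuity. It is at most $2(M+2)\sum_j|\Lambda_ju|^2$.

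We claim that $\Dc^k_j(u)\le C|\Lambda_ju|^2$, with $C$ independent of $N$. We drop the index $k$.
\begin{itemize}
\item In case (B1), $\Dc_j(u)=\qf(L_ju)-\re\qf(u,L_j^*L_ju)$. The parts of $A$ that do not involve particle $j$ commute with $L_j$ and $L_j^*$, so their contributions cancel. The remaining part is $\Lambda_j^2$, plus $\frac1N\sum_{i\ne j}V_{ij}$ if $W=W_N$. Its form is bounded by $(1+C_V)|\Lambda_j\cdot||\Lambda_j\cdot|$, and the claim follows from the boundedness of $L$ and $L^*L$ on $H^1$.
\item In case (B2), let $L_j=\ell(x_j)$. Then $\Dc_j(u)=\qf(\ell u)-\re(Au,|\ell|^2u)$ is continuous on $\Dom A$, so we may compute on the core. All potentials and all $\Delta_i$ with $i\ne j$ cancel, and
\begin{equation*}
\Dc_j(u)=|u\nabla\ell|^2+2\re(\nabla_ju,\bar\ell u\nabla\ell)-\re(\nabla_ju,u\nabla|\ell|^2).
\end{equation*}
The claim follows from $|\nabla\ell|\le C$ and $|\ell(x_j)|\le C(1+|x_j|)$.
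\item In case (B3), $W=0$ and $u$ is a finite combination of Hermite functions. Then $\Dc_j(u)=\re([\Lambda_j^2,L_j]u,L_ju)$, and the commutator is a linear combination of the components of $x_j$ and $\nabla_j$.
\end{itemize}
By \eqref{eq:equiv}, \eqref{eq:dq} and Gronwall's lemma, $u^r$ satisfies the bound of the lemma uniformly in $r$.

On any interval $[s,T']$, a subsequence of $(u^r_-)$ converges weakly in the space of predictable processes in $L^2(\Omega\times[s,T'];\Sigma_{[N]})$. The limit $u$ obeys the same bound for almost every $t$. Test the equation against a vector in the range of some $\Pi_{r_0}$; such vectors are dense in $\Sigma_{[N]}$. Each term is a bounded linear function of the solution with values in $L^2(\Omega\times[s,T'])$, so we can pass to the limit. Thus $u$ solves the equation without projectors in $\Sigma_{[N]}'$, for almost every $(t,\omega)$.

By the Gy\"ongy--Krylov theorem, $u$ has a c\`adl\`ag version. Testing against $S_{[N]}(t)\psi$, with $\psi$ in the Schwartz class, gives the mild form \eqref{eq:mild}. The bound extends to all $t<T'$ by right-continuity and Fatou's lemma. Since $T'$ is arbitrary and solutions are unique, the lemma is proved.\hfill$\square$

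\section{Stability of the filter}\label{app:stab}

We prove Lemma \ref{lem:stab}. Take the product of the given stochastic basis with the canonical space of $Y^\un$, and set $u=\varphi(y,Y^\un)$ and $u'=\varphi(y',Y^\un)$. The laws of $(y,Y^\un)$ and $(y',Y^\un)$ are absolutely continuous with respect to $\Q_1$. Hence $u$ and $u'$ have paths in $C([0,T];\Hc)\cap L^2(0,T;\Sigma)$. Approximating the integrands by elementary ones, we see that they solve \eqref{eq:linMF}, with the same $v$, driven by these two semimartingales.

By \eqref{eq:basic}, $|L^ku|_{\Sigma'}\le C_L|u|$. The additional drift $c\cdot Lu$ thus belongs to $L^2(0,T;\Sigma')$, and \eqref{eq:GK} applies. Since $y$ and $y'$ have the same martingale part, the terms $(L^k)^*L^k$ cancel with the bracket:
\begin{equation*}
\dd(u,u')=(Lu,u')\cdot\dd y+(u,Lu')\cdot\dd y'+\sum_{k>m_0}\big[(L^ku,u')+(u,L^ku')\big]\dd Y^k .
\end{equation*}
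Localize with stopping times of the original basis, so that $z(y)$, $z(y')$ and
\begin{equation*}
\int_0^t\big(|c|^2+|c'|^2+\E^\un|\Lambda u|^2+\E^\un|\Lambda u'|^2\big)\dd s
\end{equation*}
are bounded. The argument of Lemma \ref{lem:norm} then shows that $\sup_t|u_t|^2$ and $\sup_t|u'_t|^2$ are integrable. We may therefore apply $\E^\un$ by Lemma \ref{lem:average}, which removes the last sum.

From now on scalar products are taken in $\widehat\Hc$, and we work on $[0,\sigma]$. Put
\begin{equation*}
r=\re(\phi,\phi'),\quad b=\re(L\phi,\phi'),\quad b'=\re(\phi,L\phi'),\quad a=a_t(y),\quad a'=a_t(y'),
\end{equation*}
and $z=z_t(y)$, $z'=z_t(y')$. We have just shown that $\dd(r\sqrt{zz'})=\sqrt{zz'}\,(b\cdot\dd y+b'\cdot\dd y')$. By \eqref{eq:dz},
\begin{equation*}
\dd(z^{-1/2})=z^{-1/2}\Big(-a\cdot\dd y+\frac32|a|^2\dd t\Big),
\end{equation*}
and similarly for $z'$. The product rule gives
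\begin{align*}
\dd r={}&(b-ra)\cdot\dd y+(b'-ra')\cdot\dd y'\\
&+\Big[\frac32r(|a|^2+|a'|^2)+r\,a\cdot a'-(b+b')\cdot(a+a')\Big]\dd t .
\end{align*}
Insert $\dd y=(2a+h)\dd t+\dd B$ and $\dd y'=2a'\dd t+\dd B$. Since $e=2-2r$, we obtain
\begin{equation}\label{eq:de}
\begin{aligned}
\dd e={}&\big[r|a-a'|^2-2(a-a')\cdot(b-b')-2h\cdot(b-ra)\big]\dd t\\
&-2\big(b+b'-r(a+a')\big)\cdot\dd B .
\end{aligned}
\end{equation}
Finally,
\begin{align*}
a-a'&=\re(\phi-\phi',L\phi')+\re(L^*\phi,\phi-\phi'),\\
b-b'&=\re(L\phi,\phi'-\phi)+\re(L^*\phi,\phi-\phi'),\\
b-ra&=\re(L\phi,\phi'-r\phi),
\end{align*}
and $|\phi'-r\phi|^2=1-r^2\le e$. Thus $|a-a'|\le2g\sqrt e$, $|b-b'|\le2g\sqrt e$ and $|b-ra|\le g\sqrt e$. The drift in \eqref{eq:de} is at most $12g^2e+2|h|g\sqrt e\le13g^2e+|h|^2$, as claimed.\hfill$\square$

\end{document}
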